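\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bDel}{\mathbf{\Delta}}\newcommand{\bGam}{\mathbf{\Gamma}}
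\newcommand{\bOm}{\mathbf{\Omega}}\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\Gb}{\overline{\mathbf{G}}}\newcommand{\Gc}{\mathbf{G}^{\circ}}
\newcommand{\Gt}{\widetilde{\mathbf{G}}}\newcommand{\Gtc}{\widetilde{\mathbf{G}}^{\circ}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Resolvent Bias Under Arbitrary Correlation and Its Application to Non-Gaussian MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ergodic mutual information (EMI) of a large multiple-input multiple-output (MIMO) channel differs from its deterministic equivalent by a bias, which is governed by the bias for the trace of the resolvent. Zhang and Song evaluated it for non-centered channels with independent entries and a separable variance profile, and recent work covers centered Kronecker channels. We determine the bias for a channel that is the sum of an arbitrary deterministic matrix and independent random matrices. We assume only norm bounds on the second moments and a fourth-moment condition. In particular, the correlations need not be separable and need not decay. The formula has four explicit terms and a non-asymptotic error bound. With $M$ transmit antennas and the usual scaling, the error is $o(1)$ under four moments, $O(M^{-1/2})$ under five, and $O(M^{-1})$ for Gaussian channels. We also prove a central limit theorem for the mutual information with explicit mean and variance. Two examples show effects that are absent from the separable model: a circular Gaussian channel with a bias of order one, and a channel with uncorrelated entries and a bias of order $\sqrt M$.
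\end{abstract}

\begin{IEEEkeywords}
Mutual information, correlated MIMO channel, non-Gaussian fading, trace of the resolvent, random matrix theory.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} mutual information (MI) of a multiple-input multiple-output (MIMO) channel grows linearly with the number of antennas, while its variance typically stays bounded. To approximate the outage probability, one therefore needs the ergodic mutual information (EMI) up to an error that tends to zero. Random matrix theory (RMT) supplies the leading term, called the deterministic equivalent (DE). This paper evaluates the remaining part, the bias, without assuming any particular correlation structure.

\subsection{Prior Art in Communications}
For circular Gaussian channels with Kronecker correlation and $M$ transmit antennas, the bias is $O(M^{-1})$~\cite{hachem08,dumont}. For non-Gaussian fading, Wen \textit{et al.}~\cite{wen} established the DE at first order. Hachem \textit{et al.}~\cite{hachem12} proved a central limit theorem (CLT) for $\bH=\bA+M^{-1/2}\bD^{1/2}\bX\widetilde{\bD}^{1/2}$, where $\bD$ and $\widetilde{\bD}$ are diagonal, $\|\bA\|$ is bounded, and $\bX$ has independent and identically distributed (i.i.d.) entries with sixteen moments. Zhang and Song~\cite{zs} found the bias for that model up to $o(1)$. They showed that it equals $-1/2$ times the correction to the variance, and they left generally correlated channels open. Their theorem is the starting point of this paper.

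A CLT for Rician channels with a non-separable variance profile followed in~\cite{zsl}. Two recent papers are closest to ours. Li, Liu and Pan~\cite{llp} obtained the bias and the CLT under a finite fourth moment for real, centered Kronecker channels with non-diagonal factors. Zhuang \textit{et al.}~\cite{zhuang} studied centered circular Gaussian channels with a general well-conditioned covariance. They bound the bias by a structural parameter of the covariance, which is small in many models but of order one in the worst case. They do not evaluate the bias in that case.

\subsection{Prior Art in RMT}
The MI is a linear spectral statistic (LSS). The bias for the LSS is known for sample covariance matrices~\cite{bs,ny}, and CLTs are available for information-plus-noise matrices~\cite{bny}, separable models~\cite{lyz,ren}, and superpositions of separable models~\cite{hp}. For correlated Hermitian matrices, mesoscopic CLTs were proved under a block structure~\cite{kn} or under summability conditions on the cumulants~\cite{el}.

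A theory without structural assumptions was developed by Bandeira, Boedihardjo and van Handel~\cite{bbvh}. Let $v^2$ be the norm of the covariance of the entries of an $n\times n$ Gaussian matrix. Their result bounds the bias for the trace of the resolvent by $O(nv^2)$, which is $O(1)$ in the usual scaling. Brailovskaya and van Handel~\cite{bvh} bounded the distance between sums of independent random matrices and their Gaussian counterparts. These results are upper bounds. To our knowledge, the bias itself has not been identified in this generality, even for Gaussian matrices.

\subsection{Contributions}
\begin{itemize}
\item[1)] \textbf{RMT contribution}: Theorem~\ref{th:bias} gives the bias for the trace of the resolvent of a sum of independent random matrices with an arbitrary mean. Compared with~\cite{zs}, it removes the independence of the entries, the separability and the bound on $\|\bA\|$. It also lowers sixteen moments to four and provides a rate. For Gaussian matrices it identifies the $O(nv^2)$ term of~\cite{bbvh} with error $O(nv^4)$.
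\item[2)] \textbf{Communication contribution}: We obtain the bias of the EMI and a CLT for the MI (Theorem~\ref{th:clt}). The bias formulas of~\cite{zs} and~\cite{llp} are special cases. We show that the order-one bound of~\cite{zhuang} is attained, and that the $-1/2$ relation of~\cite{zs} does not extend to dependent entries.
\end{itemize}

Several tools are borrowed. The parameter $v$ and the Cauchy--Schwarz bound for crossings come from~\cite{bbvh}. The stability argument follows the ideas of~\cite{ht,aek}. The comparison with a Gaussian matrix follows~\cite{kkp,lp}, with the interpolation of~\cite{ky}, and the Gaussian CLT uses the method of~\cite{chatterjee}. The distinction between ladder and maximally crossed terms is classical in mesoscopic physics~\cite{as}. There are two main new steps. We show that these two families describe the covariance of the resolvent for every Gaussian covariance (Appendix~\ref{ap:gauss}). We also estimate the third-order terms for summands of any rank (Appendix~\ref{ap:res}).

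\subsection{Paper Outline and Notations}
Sections~\ref{sec:model} and~\ref{sec:pre} give the model and the assumptions. Section~\ref{sec:main} contains the bias theorem, Section~\ref{sec:mi} treats the MI, and Section~\ref{sec:ex} gives two examples. The longer proofs are in the appendices.

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the spectral and trace norms. The norm $\|\cdot\|_F$ is the Euclidean norm of the array of entries of a matrix, a tensor or a linear map. Matrix errors $O(\cdot)$ and $O_F(\cdot)$ are measured in $\|\cdot\|$ and $\|\cdot\|_F$, respectively. We put $\jmath=\sqrt{-1}$, $\Im\bU=(\bU-\bU^H)/2\jmath$, $\mathbb R^+=[0,\infty)$ and $\bX^\circ=\bX-\E\bX$. The Hadamard product is $\odot$, the indicator is $\mathbb I(\cdot)$, and $\nabla F(\bW)[\bX]$ is the derivative of $F$ in the direction $\bX$. Logarithms are principal.

\section{System Model and Problem Formulation}\label{sec:model}
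\subsection{System Model}
A link with $M$ transmit and $N$ receive antennas has output $\mathbf y=\bH\mathbf s+\mathbf n$. For a white Gaussian input of unit power per antenna and white Gaussian noise of power $\sigma^2$, the MI is
\[
C(\sigma^2)=\log\det(\bI+\sigma^{-2}\bH\bH^H).
\]

\subsection{Channel Model}
We consider
\begin{equation}\label{eq:model}
\bH=\bA+\sum_\alpha\bH_\alpha ,
\end{equation}
where $\bA\in\mathbb C^{N\times M}$ is any deterministic matrix and the $\bH_\alpha$ are finitely many independent centered random matrices. Every Gaussian channel has this form. So does the linear model
\begin{equation}\label{eq:linear}
\mathrm{vec}(\bH)=\mathrm{vec}(\bA)+M^{-1/2}\mathbf\Psi\mathbf x ,
\end{equation}
where $\mathbf\Psi$ is deterministic and $\mathbf x$ has independent centered complex entries $x_\alpha$ of unit variance. Model~\eqref{eq:linear} includes Kronecker and Weichselberger channels, sums of such channels, and two-dimensional moving averages.

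\subsection{Mathematical Formulation}
Let $n=N+M$ and
\[
\mathsf h(\bY)=\begin{bmatrix}\mathbf 0&\bY\\ \bY^H&\mathbf 0\end{bmatrix},\qquad
\bB=\mathsf h(\bA),\quad \bZ_\alpha=\mathsf h(\bH_\alpha),\quad \bW=\sum_\alpha\bZ_\alpha .
\]
For $z\in\mathbb C\setminus\mathbb R^+$, let $w$ be the square root of $z$ with $\eta=\Im w>0$. Define the resolvents $\bQ=(\bH\bH^H-z\bI)^{-1}$ and $\bG=(\bB+\bW-w\bI)^{-1}$, so that $\|\bG\|\le1/\eta$. Put
\[
f=\Tr\log\big(\bI-(\bB+\bW)/w\big)=\Tr\log(\bI-\bH\bH^H/z).
\]
Then $f=C(\sigma^2)$ at $w=\jmath\sigma$, and
\begin{equation}\label{eq:df}
\frac{\mathrm df}{\mathrm dw}=-\Tr\bG-\frac nw,\qquad \frac{\mathrm df}{\mathrm dz}=-\Tr\bQ-\frac Nz .
\end{equation}
An expansion of $\E f$ thus yields both the EMI and $\E\Tr\bQ$.

\section{Preliminary Results}\label{sec:pre}
\subsection{Assumptions}
Let $b_\alpha=\|\bZ_\alpha\|_F$. We assume that the following hold for some numbers $0<v\le\tau$.

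\textbf{Assumption A.1} $\|\E\bW^2\|\le\tau^2$.

\textbf{Assumption A.2} $\E|\Tr\bU\bW|^2\le v^2\|\bU\|_F^2$ for all $\bU\in\mathbb C^{n\times n}$.

\textbf{Assumption A.3} $\E[b_\alpha^2\bZ_\alpha^2]\preceq v^2\,\E\bZ_\alpha^2$ for all $\alpha$.

\textbf{A.1} bounds the power, \textbf{A.2} bounds the norm of the covariance of the entries, and \textbf{A.3} is a fourth-moment condition. Taking traces gives
\begin{equation}\label{eq:b}
\E b_\alpha^4\le v^2\E b_\alpha^2,\qquad \E b_\alpha^2\le v^2,\qquad \sum_\alpha\E b_\alpha^2\le n\tau^2 .
\end{equation}
The tails enter through
\[
\Lambda=\sum_\alpha\E\big[b_\alpha^4\min(1,b_\alpha)\big].
\]
We write $x\lesssim y$, or $x=O(y)$, if $|x|\le K_0(1+\tau+\eta^{-1})^{p}\,y$ with absolute constants $K_0$ and $p$. In asymptotic statements, the constants may also depend on the quantities that are held fixed.

\begin{remark}\label{rem:ass}
\textbf{A.2} implies \textbf{A.1} with $\tau^2=nv^2$. If $\bW$ is Gaussian, we can decompose it along the eigenvectors of its covariance, and then \textbf{A.2} implies \textbf{A.3} with $3v^2$ in place of $v^2$. Now consider~\eqref{eq:linear} with $N/M$, $\|\mathbf\Psi\|$ and $\E|x_\alpha|^4$ bounded. Here $\bZ_\alpha^2$ is $|x_\alpha|^2$ times a deterministic matrix of trace $O(1/M)$. Hence the assumptions hold with $\tau=O(1)$ and $v^2=O(1/M)$, and
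\[
\Lambda=O\Big(\max_\alpha\E\big[|x_\alpha|^4\min(1,|x_\alpha|/\sqrt M)\big]\Big).
\]
This is $o(1)$ if the $|x_\alpha|^4$ are uniformly integrable, and $O(M^{-1/2})$ if the fifth moments are bounded.
\end{remark}

\subsection{Moment Notations}
The second and third moments define the maps
\[
\cS[\bU]=\E\,\bW\bU\bW,\qquad \cJ(\bX,\bY)=\sum_\alpha\E\,\bZ_\alpha\bX\bZ_\alpha\bY\bZ_\alpha .
\]
These maps are deterministic: a random argument is not averaged. Let $\widehat\bZ_\alpha$ be independent centered Gaussian matrices whose real and imaginary parts have the same joint covariance as those of $\bZ_\alpha$. We write
\[
p_k(\bU,\bZ)=\Tr[(\bU\bZ)^k],
\]
and note that $|p_k(\bU,\bZ)|\le\|\bU\|^k\|\bZ\|_F^k$ for $k\ge2$.

\subsection{Deterministic Approximation}
For $\Im w>0$, the matrix Dyson equation
\begin{equation}\label{eq:mde}
\bM=(\bB-w\bI-\cS[\bM])^{-1}
\end{equation}
has a unique solution with $\Im\bM\succ0$. This solution is holomorphic in $w$ and satisfies $\|\bM\|\le1/\eta$~\cite{hrs}. Let $w\bT$ be the upper left $N\times N$ block of $\bM$, and set
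\[
V=\Tr\log\big(\bI-(\bB-\cS[\bM])/w\big)+\tfrac12\Tr\bM\cS[\bM].
\]
These are the DEs of $\bQ$ and $f$. They satisfy the analogue of~\eqref{eq:df},
\begin{equation}\label{eq:dV}
\frac{\mathrm dV}{\mathrm dw}=-\Tr\bM-\frac nw,\qquad \frac{\mathrm dV}{\mathrm dz}=-\Tr\bT-\frac Nz .
\end{equation}
The first identity follows by differentiation, since $\Tr\bX\cS[\bY]=\Tr\cS[\bX]\bY$. For the second, note that $\bSig=\diag(\bI_N,-\bI_M)$ anticommutes with $\bB$ and $\bW$. Inserting~\eqref{eq:mde} into $\Tr\bSig(\bM\bM^{-1}+\bM^{-1}\bM)=2(N-M)$ therefore gives $w\Tr\bSig\bM=M-N$, which turns the first identity into the second.

Let $\bW_1,\bW_2,\ldots$ be independent copies of $\bW$. We use the following quantities:
\begin{align*}
\bP_k&=\bM\bW_1\bM\bW_2\cdots\bM\bW_k, &\cK&=\E[\bM\bW\otimes\bM\bW], &\bJ&=\cJ(\bM,\bM),\\
\cD[\bU]&=\bM\cS[\bU]\bM, &\Pi[\bU]&=(\mathrm{id}-\cD)^{-1}[\bM\bU\bM].
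\end{align*}
We identify $\cD$ with its $n^2\times n^2$ matrix $\E[\bM\bW\otimes(\bW\bM)^T]$. The next lemma, proved in Appendix~\ref{ap:tools}, shows in particular that $\Pi$ is well defined.

\begin{lemma}[Stability]\label{lem:stab}
Let $\rho=1-\eta^2/(3\eta^2+2\tau^2)$.

(i) For all $k\ge0$, we have $\|\cK^k\|+\|\cD^k\|\lesssim\rho^k$ and $\|\cD^k[\bU]\|\lesssim\rho^k\|\bU\|$.

(ii) If $\Im\bY\succeq0$, $\|\bY\|\le1/\eta$ and $(\bB-w\bI-\cS[\bY])\bY=\bI+\bE$, then $\|\bY-\bM\|\lesssim\|\bE\|$.
\end{lemma}

\section{Main Result I: Bias for the Trace of the Resolvent}\label{sec:main}
\subsection{The expression for the bias}
\begin{theorem}[Bias for the trace of the resolvent]\label{th:bias}
Assume \textbf{A.1}--\textbf{A.3}. Let $\beta=\beta_\times+\beta_3+\beta_{33}+\beta_4$, where
\begin{align*}
\beta_\times&=-\sum_{k\ge2}\frac1{2k}\E\Tr(\bP_k^2), &
\beta_3&=\frac13\Tr\bM\bJ,\\
\beta_{33}&=-\frac12\Tr\bJ\,\Pi[\bJ], &
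\beta_4&=-\frac14\sum_\alpha\E\big[p_4(\bM,\bZ_\alpha)-p_4(\bM,\widehat\bZ_\alpha)\big],
\end{align*}
and let $\mathcal B(z)=-\mathrm d\beta/\mathrm dz$. Then, for all $N$, $M$, $\bA$ and $z\in\mathbb C\setminus\mathbb R^+$,
\begin{align}
\E f-V&=\beta+O(nv^3+\Lambda),\label{eq:main1}\\
\E\Tr\bQ(z)-\Tr\bT(z)&=\mathcal B(z)+O(nv^3+\Lambda).\label{eq:main2}
\end{align}
The term $\beta_3$ is $O(nv)$ and the other three terms are $O(nv^2)$. If the summands are Gaussian, then $\beta=\beta_\times$ and both errors are $O(nv^4)$.
\end{theorem}

\begin{IEEEproof}
The proof has four steps. We first bound the four terms. We then connect the channel to a Gaussian one and estimate the resolvent along the path. Next we evaluate the Gaussian endpoint, and finally we integrate along the path.

\underline{\textit{Step 1}}: \textit{Sizes and reductions.} Let $\bF$ be the flip on $\mathbb C^n\otimes\mathbb C^n$, so that $\Tr\bF(\bX\otimes\bY)=\Tr\bX\bY$. We have $\cK^k=\E\bP_k\otimes\bP_k$, and $\|\cK\|_F\lesssim v\sqrt n$ by~\eqref{eq:bessel}. Thus, for $k\ge2$,
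\begin{equation}\label{eq:series}
|\E\Tr(\bP_k^2)|=|\Tr\bF\cK^k|\le\|\cK\|_F^2\|\cK^{k-2}\|\lesssim nv^2\rho^k .
\end{equation}
The series for $\beta_\times$ therefore converges locally uniformly in $w$. The other size bounds follow from~\eqref{eq:b}, Lemma~\ref{lem:stab} and $\|\bJ\|\lesssim v$, which is~\eqref{eq:J1}.

The function $\E f-V-\beta$ is holomorphic in $w$. By~\eqref{eq:df}, \eqref{eq:dV} and Cauchy's estimate on a disc of radius $\eta/2$, it suffices to prove~\eqref{eq:main1} and its Gaussian version. Both $\E f$ and $V$ are within $O(n)$ of $\Tr\log(\bI-\bB/w)$, as one sees by differentiating along $\bB+t\bW$ and $\bB-t\cS[\bM]$. The claims are thus trivial when $v>\eta/4$. From now on, $v\le\eta/4$.

\underline{\textit{Step 2}}: \textit{Interpolation.} For $t\in[0,1]$, let $\bZ^t_\alpha$ equal $\bZ_\alpha$ with probability $t$ and $\widehat\bZ_\alpha$ otherwise, with independent choices. Put $\bW^t=\sum_\alpha\bZ_\alpha^t$. Centered jointly Gaussian variables satisfy $\E g_1^2g_2^2\le3\E g_1^2\,\E g_2^2$, so $\bW^t$ obeys \textbf{A.1}--\textbf{A.3} with parameters $(\sqrt3\tau,\sqrt3v)$. Its second-moment map is $\cS$ and its third-moment map is $t\cJ$. The following lemma is proved in Appendix~\ref{ap:res}.

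\begin{lemma}\label{lem:res}
Let $\bG$ be the resolvent of $\bB+\bW^t$, $\Gb=\E\bG$ and $\bDel=\Gb-\bM$. Uniformly in $t$:

(i) $\E|\Tr\bU\Gc|^2\lesssim v^2\|\bU\|_F^2$ for every deterministic $\bU$;

(ii) $\E\|\cJ(\Gc,\Gc)\|_F^2\lesssim nv^6$;

(iii) $\|\bDel\|\lesssim tv+v^2$ and $\bDel=-t\,\Pi[\bJ]+O_F(\sqrt n\,v^2)$.
\end{lemma}

Consider the cubic form $\varphi(\bX)=\Tr\bX\cJ(\bX,\bX)$. By cyclicity of the trace,
\[
\varphi(\bX+\bY)=\varphi(\bX)+3\Tr\bY\cJ(\bX,\bX)+\Tr(3\bX+\bY)\cJ(\bY,\bY).
\]
Apply this to $\Gb+\Gc$ and then to $\bM+\bDel$. Lemma~\ref{lem:res} and~\eqref{eq:J1} give
\begin{equation}\label{eq:phi}
\tfrac13\varphi(\bG)=\beta_3+2t\beta_{33}+\Tr\Gc\cJ(\Gb,\Gb)+\varepsilon,\qquad \E|\varepsilon|\lesssim nv^3 .
\end{equation}
The third term on the right is centered and has variance $O(nv^4)$.

\underline{\textit{Step 3}}: \textit{The Gaussian endpoint.} The next lemma, proved in Appendix~\ref{ap:gauss}, settles the case $t=0$ and the last assertion of the theorem.

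\begin{lemma}\label{lem:gauss}
If the summands are Gaussian, then $\E f=V+\beta_\times+O(nv^4)$.
\end{lemma}

\underline{\textit{Step 4}}: \textit{Integration.} View $f$ as a function of $\bW$. Let $\bW_{-\alpha}=\bW^t-\bZ^t_\alpha$, and let $\bG_\alpha$ be the corresponding resolvent. Let $\bZ'_\alpha$ and $\widehat\bZ'_\alpha$ be copies of $\bZ_\alpha$ and $\widehat\bZ_\alpha$ that are independent of everything else. The law of each summand is affine in $t$, so every integrable $F$ satisfies
\begin{equation}\label{eq:swap}
\frac{\mathrm d}{\mathrm dt}\E F(\bW^t)=\sum_\alpha\E\big[F(\bW_{-\alpha}+\bZ'_\alpha)-F(\bW_{-\alpha}+\widehat\bZ'_\alpha)\big].
\end{equation}
Let $\bZ'$ be either of the two copies, $b=\|\bZ'\|_F$ and $b_t=\|\bZ^t_\alpha\|_F$. The $k$th derivative of $f$ in the direction $\bZ'$ is $(-1)^{k-1}(k-1)!\,p_k(\cdot,\bZ')$, evaluated at the current resolvent. Taylor's formula, with remainders of orders four and five, gives
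\begin{equation}\label{eq:taylor}
f(\bW_{-\alpha}+\bZ')-f(\bW_{-\alpha})=\sum_{k=1}^4\frac{(-1)^{k-1}}kp_k(\bG_\alpha,\bZ')+O\big(b^4\min(1,b)\big).
\end{equation}
In~\eqref{eq:swap}, the terms with $k=1,2$ cancel and the Gaussian term with $k=3$ vanishes. The remainders sum to $O(\Lambda+nv^3)$, because $\E\|\widehat\bZ_\alpha\|_F^5\lesssim v^3\E b_\alpha^2$.

We have both $\bG-\bG_\alpha=O(b_t)$ and $\bG-\bG_\alpha=-\bG_\alpha\bZ^t_\alpha\bG_\alpha+O(b_t^2)$. Hence $p_3(\bG,\bZ')-p_3(\bG_\alpha,\bZ')$ equals a term linear in $\bZ_\alpha^t$, which has mean zero, plus $O(b^3b_t^2)$. By~\eqref{eq:b}, the cubic terms sum to $\frac13\E\varphi(\bG)+O(nv^3)$.

For the quartic terms,
\begin{equation}\label{eq:p4}
\E|p_4(\bG_\alpha,\bZ')-p_4(\bM,\bZ')|\lesssim\E b_tb^4+\E b^2\|\bZ'(\bG-\bM)\bZ'\|_F\lesssim v\,\E b^4 .
\end{equation}
The last step uses Lemma~\ref{lem:res} and~\eqref{eq:bessel} conditionally on $\bZ'$, since the map $\bU\mapsto\bZ'\bU\bZ'$ has Frobenius norm $b^2$. Together with~\eqref{eq:phi}, this yields
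\[
\frac{\mathrm d}{\mathrm dt}\E f(\bW^t)=\beta_3+2t\beta_{33}+\beta_4+O(nv^3+\Lambda).
\]
Integrating over $[0,1]$ and using Lemma~\ref{lem:gauss} proves~\eqref{eq:main1}.
\end{IEEEproof}

\begin{remark}
For the linear model of Remark~\ref{rem:ass}, the error is $o(1)$ under uniformly integrable fourth powers, $O(M^{-1/2})$ under bounded fifth moments, and $O(M^{-1})$ for Gaussian fading. The theorem does not require $v^2=O(1/n)$. For example, for Gaussian channels with bounded $\tau$, the error vanishes as soon as $v^2=o(n^{-1/2})$.
\end{remark}

Since the constants are polynomial in $1/\eta$, the result extends to non-analytic test functions.

\begin{proposition}[Bias for the LSS]
Let $g\in C_c^\infty(\mathbb R)$. Let $\widetilde g\in C_c^\infty(\mathbb C)$ be an extension of $g$ such that $\bar\partial\widetilde g$ vanishes to infinite order on $\mathbb R$. Under \textbf{A.1}--\textbf{A.3},
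\[
\Big|\E\Tr g(\bH\bH^H)-\frac1\pi\int_{\mathbb C}\bar\partial\widetilde g(z)\big(\Tr\bT(z)+\mathcal B(z)\big)\,\mathrm d^2z\Big|\le K(nv^3+\Lambda),
\]
where $K$ depends only on $\widetilde g$ and $\tau$.
\end{proposition}
\begin{IEEEproof}
The Cauchy--Pompeiu formula gives $\Tr g(\bH\bH^H)=\pi^{-1}\int\bar\partial\widetilde g\,\Tr\bQ\,\mathrm d^2z$. Insert~\eqref{eq:main2} and use $\eta\ge|\Im z|/(2|z|^{1/2})$.
\end{IEEEproof}

\subsection{Alternative expression for jointly correlated channels}
The bias simplifies for the channel
\begin{equation}\label{eq:joint}
\bH=\bA+\bL\bX\bR^H,
\end{equation}
where $\bL$ and $\bR$ are deterministic square matrices and $\bX$ has independent centered entries. Put
\[
s_{ij}=\E|x_{ij}|^2,\quad \vartheta_{ij}=\E x_{ij}^2,\quad \zeta_{ij}=\E|x_{ij}|^2x_{ij},\quad \kappa_{ij}=\E|x_{ij}|^4-2s_{ij}^2-|\vartheta_{ij}|^2 .
\]
The customary DE for~\eqref{eq:joint} ignores the pseudo-variances $\vartheta_{ij}$. Accordingly, let $\cS_0$, $\bM_0$, $\bT_0$ and $V_0$ belong to the channel in which each $x_{ij}$ is multiplied by an independent uniform phase. Let $\bL_\oplus=\diag(\bL,\bR)$, $\bC=[c_{ab}]=\bL_\oplus^H\bM_0\bL_\oplus$, $\bm\theta=\mathsf h([\vartheta_{ij}])$ and $j'=N+j$.

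\begin{proposition}[Alternative expression]\label{pr:joint}
Fix $z\in\mathbb C\setminus\mathbb R^+$. Suppose that $N/M$, $\|\bL\|$ and $\|\bR\|$ are at most $K$, that $s_{ij}\le K/M$, and that $\E|x_{ij}|^4\le Ks_{ij}/M$. Define
\begin{equation}\label{eq:beta0}
\beta_0=\frac12\log\det\big(\bI-\bm\theta(\bC\odot\bC)\big)
+\sum_{i,j}c_{ii}c_{j'j'}\big(\zeta_{ij}c_{j'i}+\overline{\zeta_{ij}}\,c_{ij'}\big)
-\frac12\sum_{i,j}\kappa_{ij}c_{ii}^2c_{j'j'}^2 .
\end{equation}
Here $\log\det(\bI-\bU)$ means $-\sum_{k\ge1}\Tr\bU^k/k$, and this series converges for large $M$. Then, uniformly in $\bA$,
\[
\E f-V_0=\beta_0+O(M^{-1/2}+\Lambda),\qquad
\E\Tr\bQ-\Tr\bT_0=-\frac{\mathrm d\beta_0}{\mathrm dz}+O(M^{-1/2}+\Lambda).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:joint}.
\end{IEEEproof}

\section{Main Result II: Bias and Fluctuation of the Mutual Information}\label{sec:mi}
\subsection{Bias for the EMI and the CLT}
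At $w=\jmath\sigma$, equation~\eqref{eq:main1} states that the bias of the EMI is $\beta$. It is also the correct centering for the CLT. Define $\Theta=\Theta_G+\Theta_{\mathcal B}$ by
\begin{align*}
\Theta_G&=\sum_{k\ge1}\frac{\Tr\cD^k}k+\sum_{k\ge3}\frac{\Tr\cK^k}k,\\
\Theta_{\mathcal B}&=\sum_\alpha\E\Big[-p_1(\bM,\bZ_\alpha)p_2(\bM,\bZ_\alpha)+\tfrac14p_2(\bM,\bZ_\alpha)^2-\tfrac14p_2(\bM,\widehat\bZ_\alpha)^2\Big].
\end{align*}

\begin{theorem}[CLT for the MI]\label{th:clt}
Fix $\sigma>0$ and $w=\jmath\sigma$. Consider channels satisfying \textbf{A.1}--\textbf{A.3} with $n\to\infty$ and with $\tau$ and $nv^2$ bounded. Suppose that, for every $\delta>0$,
\begin{equation}\label{eq:lind}
\sum_{\alpha:\ \bZ_\alpha\ \mathrm{non\text{-}Gaussian}}\E\big[\|\bZ_\alpha\|_1^4\,\mathbb I(\|\bZ_\alpha\|_1>\delta)\big]\to0 .
\end{equation}
Then $\beta$ and $\Theta$ are real, $\Theta$ is bounded, and for every real $s$,
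\[
\E e^{\jmath s(C(\sigma^2)-V-\beta)}-e^{-s^2\Theta/2}\to0 .
\]
In particular, if $\liminf\Theta>0$, then $(C(\sigma^2)-V-\beta)/\sqrt\Theta$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:clt}.
\end{IEEEproof}
Condition~\eqref{eq:lind} is empty for Gaussian channels. For summands of bounded rank, such as those of~\eqref{eq:joint}, it follows from $\Lambda\to0$.

\subsection{Comparison with existing works}
Let the entries of $\sqrt M\bX$ in~\eqref{eq:joint} be i.i.d.\ with a fixed law of unit variance, pseudo-variance $\vartheta$ and finite fourth cumulant $\kappa$. Then $\Lambda\to0$. The middle sum in~\eqref{eq:beta0} is $M^{-3/2}$ times bilinear forms of $\bC$ in vectors of norm $O(\sqrt M)$, so it is $O(M^{-1/2})$. Also, $\bm\theta$ has rank at most two. Let $\bC_{ab}$, $a,b\in\{1,2\}$, be the blocks of $\bC$, and put $g_{ab}=M^{-1}\Tr\bC_{ab}\bC_{ab}^T$. We obtain
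\begin{equation}\label{eq:kron}
\beta_0=\frac12\log\big[(1-\vartheta g_{21})(1-\overline\vartheta g_{12})-|\vartheta|^2g_{11}g_{22}\big]-\frac\kappa{2M^2}\sum_ic_{ii}^2\sum_jc_{j'j'}^2+O(M^{-1/2}),
\end{equation}
with the branch of the logarithm fixed as in Proposition~\ref{pr:joint}.

\subsubsection{Diagonal factors}
Let $\bL=\bD^{1/2}$ and $\bR=\widetilde\bD^{1/2}$ be diagonal. In the notation of~\cite{zs}, the blocks of $\bM_0$ are $w\bT$, $\bT\bA\widetilde\bR$, $\widetilde\bR\bA^H\bT$ and $w\widetilde\bT$. Hence $(g_{11},g_{12},g_{21},g_{22})=(z\gamma_T,\underline F_T,F_T,z\widetilde\gamma_T)$, and the bracket in~\eqref{eq:kron} is their $\Delta_T$. We recover the bias of~\cite[Theorems 1 and 2]{zs}, now with four moments and any $\bA$. A rank-one line-of-sight component of norm $\sqrt M$ is allowed.

\subsubsection{Real centered Kronecker channels}
For $\bA=\mathbf 0$ and real $\bL$, $\bX$, $\bR$, we have $\vartheta=1$ and $g_{12}=g_{21}=0$. Then~\eqref{eq:kron} is the bias in~\cite[Theorem 3.1]{llp}, up to the factor $1/2$ in the MI of a real channel. That paper also proves a joint CLT for analytic LSS, which we do not address.

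\subsection{Outage probability approximation}
Under the assumptions of Theorem~\ref{th:clt} and $\liminf\Theta>0$, we have, uniformly in the rate $R$,
\[
\mathbb P(C(\sigma^2)\le R)=\Phi\Big(\frac{R-V-\beta}{\sqrt\Theta}\Big)+o(1),
\]
where $\Phi$ is the standard normal distribution function.

\section{Examples}\label{sec:ex}
In both examples $N=M$ and $w=\jmath\sigma$.

\subsection{A circular Gaussian channel with non-vanishing bias}
Let $\bH$ be centered circular Gaussian with
\[
\E h_{ij}\overline{h_{kl}}=\frac{\delta_{ik}\delta_{jl}+\varrho\,\delta_{il}\delta_{jk}}{N+\varrho},\qquad 0\le\varrho\le1 .
\]
Thus $\varrho$ is the correlation between $h_{ij}$ and $h_{ji}$. Since $\E\bW^2=\bI$, we have $\bM=\jmath\mu\bI$, where $\mu\in(0,1)$ solves $\mu(\sigma+\mu)=1$. In particular, $V$ does not depend on $\varrho$.

Let $\bF_N$ be the flip on $\mathbb C^N\otimes\mathbb C^N$ and $\bm\omega=\sum_i\mathbf e_i\otimes\mathbf e_i$. Both $\E\bH\otimes\bH^H$ and $\E\bH^H\otimes\bH$ equal $\bK=(\bF_N+\varrho\,\bm\omega\bm\omega^T)/(N+\varrho)$. For even $k$, circularity gives $\E\Tr(\bP_k^2)=0$. For odd $k$,
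\[
\E\Tr(\bP_k^2)=-2\mu^{2k}\Tr\bF_N\bK^k=-2\mu^{2k}\,\frac{(1+\varrho N)^k+N^2-1}{(N+\varrho)^k}.
\]
Summing over odd $k\ge3$, Theorem~\ref{th:bias} gives
\[
\E C(\sigma^2)-V=\operatorname{artanh}(\varrho\mu^2)-\varrho\mu^2+O(N^{-1}).
\]
The covariance has eigenvalues $(1\pm\varrho)/(N+\varrho)$, so for $0<\varrho<1$ the channel satisfies the assumptions of~\cite{zhuang}. The worst-case bound of order one in that paper therefore cannot be replaced by $o(1)$.

\subsection{A bias of order $\sqrt N$}
Let $N\equiv1$ or $3\pmod 6$. By Kirkman's theorem, there is a family of triples in $\{1,\ldots,N\}$ that contains each pair exactly once. Each index lies in $r=(N-1)/2$ triples, and there are $Nr/3$ triples. Take $\bA=a\bI$ with $a>0$. For each triple $\alpha=\{i<j<k\}$, let
\[
\bH_\alpha=r^{-1/2}\xi_\alpha(\mathbf e_i\mathbf e_j^T+\mathbf e_j\mathbf e_k^T+\mathbf e_k\mathbf e_i^T),
\]
where the $\xi_\alpha$ are independent and uniform on the cube roots of unity. The entries of $\bH$ are uncorrelated and have zero pseudo-variance. For $N\ge13$, the assumptions hold with $\tau=1$ and $v^2=6/r$, and $\Lambda=O(N^{-1/2})$. The solution of~\eqref{eq:mde} is
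\[
\bM=\begin{bmatrix}\jmath\mu\bI&c\bI\\ c\bI&\jmath\mu\bI\end{bmatrix},\qquad
\mu=\frac{\sigma+\mu}{(\sigma+\mu)^2+a^2}>0,\qquad c=\frac a{(\sigma+\mu)^2+a^2}.
\]
The matrix $\bH_\alpha$ is normal, and its non-zero eigenvalues $x$ are the three cube roots of $r^{-3/2}$. Hence
\[
p_3(\bM,\bZ_\alpha)=\sum_x\big[c^3(x^3+\bar x^3)-3\mu^2c|x|^2(x+\bar x)\big]=6c^3r^{-3/2}.
\]
It follows that $\beta_3=\frac23c^3N/\sqrt r$ and
\[
\E C(\sigma^2)-V=\frac{2\sqrt2}3\,c^3\sqrt N+O(1).
\]
The bound $\beta_3=O(nv)$ is thus sharp. Theorem~\ref{th:clt} applies and $\Theta$ is bounded, so the bias for the mean is not a fixed multiple of a correction to the variance.

\section{Conclusion}
We determined the bias for the trace of the resolvent and for the EMI of a sum of independent random matrices, and we proved the corresponding CLT for the MI. In general, the pseudo-variance term of the separable model becomes a series of crossed traces, and the third moments contribute two further terms. Our constants grow polynomially as $\sigma\to0$. The sharp dependence on the noise power remains open.

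\appendices
\section{Some Useful Results}\label{ap:tools}
\subsection{Cauchy--Schwarz inequalities}
For a random matrix $\bX$, let $\tn{\bX}^2=\max(\|\E\bX\bX^H\|,\|\E\bX^H\bX\|)$. This quantity is invariant under transposition and submultiplicative over independent factors. For deterministic $\bU$, the Cauchy--Schwarz inequality and $\bX\otimes\bY=(\bX\otimes\bI)(\bI\otimes\bY)$ give
\begin{equation}\label{eq:cs}
\|\E\bX\bU\bY\|\le\tn{\bX}\,\|\bU\|\,\tn{\bY},\qquad \|\E\bX\otimes\bY\|\le\tn{\bX}\,\tn{\bY}.
\end{equation}
For a random array $\bX$, let $\nu(\bX)^2=\sup_{\|\bU\|_F=1}\E|\langle\bU,\bX\rangle|^2$. For any random array $\bY$ and any deterministic linear map $\mathcal L$,
\begin{equation}\label{eq:bessel}
\|\E\bX\otimes\bY\|_F\le\nu(\bX)\big(\E\|\bY\|_F^2\big)^{1/2},\qquad \E\|\mathcal L[\bX]\|_F^2\le\nu(\bX)^2\|\mathcal L\|_F^2 .
\end{equation}
To see this, treat each coordinate of $\bY$, or of $\mathcal L[\bX]$, separately and sum the squares. By \textbf{A.2}, $\nu(\bW)\le v$. Hence $\|\cS\|_F$, $\|\cK\|_F$ and $\|\cD\|_F$ are all $O(v\sqrt n)$. Since $\sum_\alpha\E|\Tr\bU\bZ_\alpha|^2=\E|\Tr\bU\bW|^2$, the bounds~\eqref{eq:bessel} also hold with $(\E,\bX,\nu(\bX))$ replaced by $(\sum_\alpha\E,\bZ_\alpha,v)$.

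If $(\bX_1,\bX_2)$ is independent of $(\bY_1,\bY_2)$, then writing out the trace shows that
\begin{equation}\label{eq:cross}
|\E\Tr\bX_1\bY_1\bX_2\bY_2|\le\|\E\bX_1\otimes\bX_2\|_F\,\|\E\bY_1\otimes\bY_2\|_F .
\end{equation}
The factors may be rectangular.

\subsection{Bounds on the third-moment map}
We claim that
\begin{align}
\|\cJ(\bX,\bY)\|&\lesssim v\|\bX\|\|\bY\|,\label{eq:J1}\\
\|\cJ(\cdot,\bY)\|_F+\|\cJ(\bY,\cdot)\|_F&\lesssim\sqrt n\,v^2\|\bY\|,\label{eq:J2}\\
\|\cJ(\bX,\bY)\|_F+\|\cJ(\bY,\bX)\|_F&\lesssim v^2\min\big(\|\bX\|_F\|\bY\|_F,\ \|\bX\|_1\|\bY\|\big).\label{eq:J3}
\end{align}
By \textbf{A.1} and \textbf{A.3}, for any matrix or vector $\bU$,
\begin{equation}\label{eq:ZU}
\sum_\alpha\E\|\bZ_\alpha\bU\|_F^2\le\tau^2\|\bU\|_F^2,\qquad \sum_\alpha\E b_\alpha^2\|\bZ_\alpha\bU\|_F^2\le v^2\tau^2\|\bU\|_F^2 .
\end{equation}
For unit vectors $\bu,\bu'$, we have $|\bu^H\cJ(\bX,\bY)\bu'|\le\|\bX\|\|\bY\|\sum_\alpha\E b_\alpha\|\bZ_\alpha\bu\|\|\bZ_\alpha\bu'\|$, which gives~\eqref{eq:J1}. The map $\cJ(\cdot,\bY)$ has the same entries as $\sum_\alpha\E\bZ_\alpha\otimes\bZ_\alpha\bY\bZ_\alpha$, so~\eqref{eq:J2} follows from~\eqref{eq:bessel} and~\eqref{eq:b}.

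Next, $\Tr\bU\cJ(\bX,\bY)$ is a full contraction of $\bU\otimes\bY$ with $\sum_\alpha\E\bZ_\alpha\otimes\bZ_\alpha\bX\bZ_\alpha$. The latter is $O_F(v^2\|\bX\|_F)$ by~\eqref{eq:bessel} and~\eqref{eq:ZU}, which proves the first bound in~\eqref{eq:J3}. For the second, it suffices to take $\bX=\bu\bu'^H$ and to apply the same two inequalities to $\sum_\alpha\E(\bZ_\alpha\bu)(\bu'^H\bZ_\alpha\bY\bZ_\alpha)$. The bounds with exchanged arguments follow by taking adjoints.

\subsection{A variance bound}
The Efron--Stein inequality~\cite[Ch.~3]{blm} states that a function $F$ of independent variables $\bZ_\alpha$ satisfies $\Var F\le\sum_\alpha\E|F-F_\alpha|^2$, whenever $F_\alpha$ does not depend on $\bZ_\alpha$. Let $\psi$ be a smooth matrix-valued function. Suppose that $\|\nabla\psi\|_F\le L_1$ and $\|\nabla^2\psi[\bX,\bY]\|_F\le L_2\|\bX\|_F\|\bY\|_F$ at every Hermitian point. Then
\begin{equation}\label{eq:es}
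\E\|\psi(\bW)^\circ\|_F^2\lesssim v^2L_1^2+nv^2L_2^2 .
\end{equation}
Indeed, let $\bZ'_\alpha$ be an independent copy of $\bZ_\alpha$, with Frobenius norm $b'_\alpha$. The increment $\psi(\bW)-\psi(\bW-\bZ_\alpha)$ has the same law as
\[
\psi(\bW-\bZ_\alpha+\bZ_\alpha')-\psi(\bW-\bZ_\alpha)=\nabla\psi(\bW)[\bZ'_\alpha]+O_F\big(L_2b'_\alpha(b_\alpha+b'_\alpha)\big).
\]
Sum the squares, using~\eqref{eq:bessel} conditionally on $\bW$ for the first term and~\eqref{eq:b} for the second.

\subsection{Proof of Lemma~\ref{lem:stab}}
\begin{IEEEproof}
We allow $w\bI$ in~\eqref{eq:mde} to be replaced by a matrix $\mathbf w$ with $\|\mathbf w-w\bI\|\le\eta/2$. Let $\bM$ be any solution with $\Im\bM\succeq0$ and $\|\bM\|\le1/\eta$, and put $\bOm=\Im\mathbf w+\cS[\Im\bM]$. Then $\frac\eta2\bI\preceq\bOm\preceq(\frac{3\eta}2+\frac{\tau^2}\eta)\bI$ and $\Im\bM=\bM\bOm\bM^H=\bM^H\bOm\bM$. Consequently,
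\[
\cS[\bM\bOm\bM^H]=\cS[\bM^H\bOm\bM]=\bOm-\Im\mathbf w\preceq\rho\,\bOm .
\]
Iteration gives $\E\bP_k^H\bOm\bP_k\preceq\rho^k\bOm$. It also gives $\E\bX_k\bOm\bX_k^H\preceq\rho^k\bOm$ for $\bX_k=\bW_1\bM\cdots\bW_k\bM$. Each of these two words is obtained from the other, of length $k-1$, by attaching one factor $\bM$ and one independent copy of $\bW$. Therefore
\begin{equation}\label{eq:words}
\tn{\bP_k}^2+\tn{\bX_k}^2\lesssim\rho^k .
\end{equation}
Since $\cK^k=\E\bP_k\otimes\bP_k$ and $\cD^k[\bU]=\E\bP_k\bU\bW_k\bM\cdots\bW_1\bM$, part (i) follows from~\eqref{eq:cs}.

Part (ii) is trivial if $\tau^2\|\bE\|>\eta^2/2$. Otherwise, let $\widetilde\bM=(\bB-w\bI-\cS[\bY])^{-1}$, so that $\bY=\widetilde\bM+\widetilde\bM\bE$. The matrix $\widetilde\bM$ is a solution of the above type for $\mathbf w=w\bI+\cS[\widetilde\bM\bE]$, and
\[
\widetilde\bM-\bM=\bM\cS[\widetilde\bM-\bM]\widetilde\bM+\bM\cS[\widetilde\bM\bE]\widetilde\bM .
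\]
By~\eqref{eq:cs} and~\eqref{eq:words} for both solutions, the $k$th power of $\bU\mapsto\bM\cS[\bU]\widetilde\bM$ is $O(\rho^k)$ as an operator for the spectral norm. Summing the Neumann series gives $\|\widetilde\bM-\bM\|\lesssim\|\bE\|$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:res}}\label{ap:res}
\begin{IEEEproof}
Write $\bW=\bW^t$ and $\bZ=\bZ^t_\alpha$. In this appendix, $\bW'$ and $\bZ'$ are independent copies of these matrices, $b=\|\bZ\|_F$ and $b'=\|\bZ'\|_F$. The resolvent identity gives
\begin{equation}\label{eq:rid}
\bm\delta:=\bG-\bG_\alpha=-\bG_\alpha\bZ\bG=-\bG\bZ\bG_\alpha=-\bG_\alpha\bZ\bG_\alpha+\bG_\alpha\bZ\bG\bZ\bG_\alpha .
\end{equation}

\textit{Part (i).} Let $\mathsf N=\sum_\alpha\E\|\bU\bG_\alpha\bZ\|_F^2$, which is unchanged if $\bZ$ is replaced by $\bZ'$. From~\eqref{eq:rid},
\[
\|\bU\bG_\alpha\bZ'\|_F\le\|\bU\bG\bZ'\|_F+\eta^{-1}b'\|\bU\bG_\alpha\bZ\|_F .
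\]
Hence $\mathsf N\le2\tau^2\eta^{-2}\|\bU\|_F^2+2v^2\eta^{-2}\mathsf N$. The same argument applies on the other side. Since $v\le\eta/4$, we obtain
\begin{equation}\label{eq:N}
\sum_\alpha\E\big(\|\bU\bG_\alpha\bZ\|_F^2+\|\bZ\bG_\alpha\bU\|_F^2\big)\lesssim\|\bU\|_F^2 .
\end{equation}
By the Efron--Stein inequality, it suffices to bound $\sum_\alpha\E|\Tr\bU\bm\delta|^2$. We use the last form in~\eqref{eq:rid}. Its quadratic term contributes $O(b\|\bU\bG_\alpha\bZ\|_F)$ to the trace. Its linear term has, up to sign, the same law as
\[
\bG_\alpha\bZ'\bG_\alpha=\bG\bZ'\bG+\bG_\alpha\bZ'\bG_\alpha\bZ\bG+\bG_\alpha\bZ\bG\bZ'\bG .
\]
The last two products contribute $O(b\|\bU\bG_\alpha\bZ'\|_F+b'\|\bU\bG_\alpha\bZ\|_F)$. By \textbf{A.3}, \eqref{eq:b} and~\eqref{eq:N}, the mean squares of these three contributions sum to $O(v^2\|\bU\|_F^2)$. Finally, \textbf{A.2} gives $\sum_\alpha\E|\Tr\bU\bG\bZ'\bG|^2\le v^2\E\|\bG\bU\bG\|_F^2$. This proves (i), that is, $\nu(\Gc)\lesssim v$.

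As a consequence of~\eqref{eq:bessel}, the deterministic map $\mathcal G[\bU]=\E\Gc\bU\Gc$ satisfies $\|\mathcal G\|_F\lesssim v\sqrt n$.

\textit{Part (ii).} In terms of the original summands, $\E\cJ(\Gc,\Gc)=\sum_\alpha\E\bZ_\alpha\mathcal G[\bZ_\alpha]\bZ_\alpha$. By~\eqref{eq:ZU} and~\eqref{eq:bessel}, its pairing with a matrix $\bU$ is at most
\[
\sum_\alpha\E b_\alpha\|\bZ_\alpha\bU\|_F\|\mathcal G[\bZ_\alpha]\|_F\lesssim v\|\bU\|_F\cdot v\|\mathcal G\|_F .
\]
The mean is thus $O_F(\sqrt n\,v^3)$. For the fluctuation, apply~\eqref{eq:es} to $\psi=\cJ(\bG-\Gb,\bG-\Gb)$. We have $\nabla\bG[\bX]=-\bG\bX\bG$ and $\|\nabla^2\bG[\bX,\bY]\|_1\lesssim\|\bX\|_F\|\bY\|_F$. Therefore~\eqref{eq:J2} gives $L_1\lesssim\sqrt n\,v^2$, and the two bounds in~\eqref{eq:J3} give $L_2\lesssim v^2$. This proves (ii).

\textit{Part (iii).} We first show that
\begin{equation}\label{eq:WG}
\E\bW\bG=-\E\cS[\bG]\bG+t\,\E\cJ(\bG,\bG)\bG+O(v^2).
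\end{equation}
Call a product \emph{negligible} if it has the form $\pm\bZ_1\bR_1\bZ_2\bR_2\bZ_3\bR_3\bZ_4\bG_\alpha$, with $\bZ_i\in\{\bZ,\bZ'\}$ and $\bR_i\in\{\bG,\bG_\alpha\}$. Between unit vectors $\bu$ and $\bu'$, such a product is at most
\[
\eta^{-3}\big(\|\bZ_2\|_F\|\bZ_1\bu\|\big)\big(\|\bZ_3\|_F\|\bZ_4\bG_\alpha\bu'\|\big).
\]
The mean squares of each bracket sum over $\alpha$ to $O(v^2)$. This follows from~\eqref{eq:ZU} and~\eqref{eq:N}, together with \textbf{A.3} if the two letters in the bracket are the same copy, and with~\eqref{eq:b} otherwise. The expectations of a negligible product therefore sum to $O(v^2)$.

By~\eqref{eq:rid}, up to a negligible product,
\[
\E\bZ\bG=-\E(\bZ'\bG_\alpha)^2+\E(\bZ'\bG_\alpha)^3 .
\]
Moreover,
\begin{align*}
(\bZ'\bG)^2-(\bZ'\bG_\alpha)^2&=\bZ'\bm\delta\bZ'\bG_\alpha+\bZ'\bG_\alpha\bZ'\bm\delta+\bZ'\bm\delta\bZ'\bm\delta,\\
(\bZ'\bG)^3-(\bZ'\bG_\alpha)^3&=\bZ'\bm\delta(\bZ'\bG_\alpha)^2+\bZ'\bG\bZ'\bm\delta\bZ'\bG_\alpha+(\bZ'\bG)^2\bZ'\bm\delta .
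\end{align*}
Insert the last form of~\eqref{eq:rid} into the first two terms of the first line, and $\bm\delta=-\bG\bZ\bG_\alpha$ everywhere else. The two products with only three letters are linear in $\bZ$ and have mean zero. All the others are negligible. Summing over $\alpha$ proves~\eqref{eq:WG}.

By~\eqref{eq:cross}, \eqref{eq:bessel} and (i),
\[
|\bu^H\E\cS[\Gc]\Gc\bu'|\le\|\E\bu^H\bW'\otimes\bW'\|_F\,\|\E\Gc\otimes\Gc\bu'\|_F\lesssim v^2 .
\]
Since $(\bB-w\bI)\Gb+\E\bW\bG=\bI$, we conclude that
\begin{equation}\label{eq:E}
\bE:=(\bB-w\bI-\cS[\Gb])\Gb-\bI=-t\,\E\cJ(\bG,\bG)\bG+O(v^2).
\end{equation}
Lemma~\ref{lem:stab}(ii) and~\eqref{eq:J1} now give $\|\bDel\|\lesssim tv+v^2$.

By (i), (ii), \eqref{eq:bessel} and~\eqref{eq:J2}, we have $\E\|\cJ(\bG,\bG)-\cJ(\Gb,\Gb)\|_F^2\lesssim nv^6$. By~\eqref{eq:J1}, $\cJ(\Gb,\Gb)\Gb=\bJ\bM+O(v^2)$. Hence $\bE=-t\bJ\bM+O_F(\sqrt n\,v^2)$. The definition of $\bE$ can be rewritten as
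\begin{equation}\label{eq:lin}
(\mathrm{id}-\cD)[\bDel]=\bM\bE+\bM\cS[\bDel]\bDel .
\end{equation}
The last term is $O(v^2)$, and Lemma~\ref{lem:stab}(i) completes the proof.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:gauss}}\label{ap:gauss}
Here $\bW$ is Gaussian, and Lemma~\ref{lem:res} at the Gaussian endpoint gives $\nu(\Gc)\lesssim v$ and $\|\bDel\|\lesssim v^2$. Let $\bW'$ and $\bW''$ be independent copies of $\bW$. In this appendix $t\in[0,1]$ is a correlation parameter: we put $\widetilde\bW=t\bW+\sqrt{1-t^2}\,\bW''$ and denote the resolvent of $\bB+\widetilde\bW$ by $\Gt$. We use Gaussian integration by parts, the Poincar\'e inequality and the covariance identity (see~\cite{blm,chatterjee}). For smooth functions with bounded derivatives, they read
\begin{gather}
\E[\bW F(\bW)]=\E\big[\bW'\,\nabla F(\bW)[\bW']\big],\qquad \Var F(\bW)\le\E\big|\nabla F(\bW)[\bW']\big|^2,\notag\\
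\E[F_1(\bW)F_2(\bW)^\circ]=\int_0^1\E\big[\nabla F_1(\bW)[\bW']\,\nabla F_2(\widetilde\bW)[\bW']\big]\mathrm dt .\label{eq:cov}
\end{gather}

\subsection{The covariance tensor of the resolvent}
Let $\bGam=\E\Gc\otimes\Gtc$, so that $\|\bGam\|_F\lesssim v\sqrt n$. Write $\approx$ for equality up to $O_F(\sqrt n\,v^3)$. The identity $\bG=\bM-\bM(\bW+\cS[\bM])\bG$ and integration by parts give
\begin{equation}\label{eq:sd}
\bGam=\E\big[\bM\cS[\bG-\bM]\bG\otimes\Gtc\big]+t\,\E\big[\bM\bW'\bG\otimes\Gt\bW'\Gt\big].
\end{equation}
The first term equals $(\bM\cS[\bDel]\otimes\bI)\bGam+\E[\bM\cS[\Gc]\bG\otimes\Gtc]$. It is $\approx0$ by~\eqref{eq:bessel}, because $\E\|\cS[\Gc]\|_F^2\lesssim v^2\|\cS\|_F^2\lesssim nv^4$.

In the second term, write $\Gt=\Gb+\Gtc$ in both places. The part with two factors $\Gtc$ is
\[
\E\big[\bM\bW'\Gb\otimes\mathcal G[\bW']\big]+(\bM\otimes\bI)\,\E\big[\bW'\Gc\otimes\Gtc\bW'\Gtc\big].
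\]
The first summand is $\approx0$, because $\E\|\mathcal G[\bW']\|_F^2\lesssim nv^4$. The last expectation has entries
\[
\sum_{i,j,k}\E[W_{ai}W_{jk}]\;\E[G^\circ_{ib}\widetilde G^\circ_{cj}\widetilde G^\circ_{kd}].
\]
As an $n\times n^3$ matrix with row index $a$, the first factor has spectral norm $\sup_{\|\bu\|=1}\|\E\bu^H\bW\otimes\bW\|_F\le v\tau$. To bound the second factor, let $\mathbf g=\mathrm{vec}(\Gc)$. For any $n^2\times n^2$ matrix $\bU$, the Poincar\'e inequality and~\eqref{eq:bessel} give
\[
\Var(\mathbf g^T\bU\mathbf g)\lesssim v^2\E\|(\bU+\bU^T)\mathbf g\|^2\lesssim v^4\|\bU\|_F^2 .
\]
Thus $\nu((\Gtc\otimes\Gtc)^\circ)\lesssim v^2$, and~\eqref{eq:bessel} yields $\|\E\Gc\otimes\Gtc\otimes\Gtc\|_F\lesssim\sqrt n\,v^2$. So the second summand is also $\approx0$.

Let the superscript $\sharp$ denote transposition of the second tensor factor, which preserves $\|\cdot\|_F$. In the three remaining parts of~\eqref{eq:sd}, we may replace $\Gb$ by $\bM$. Indeed, $\|\bDel\|\lesssim v^2$, while $\E\bW\otimes\bW$, $(\E\bW\otimes\bW)\bGam$ and $(\E\bW\otimes\bW^T)\bGam^\sharp$ are $O_F(v\sqrt n)$ by~\eqref{eq:cs} and~\eqref{eq:bessel}. We arrive at
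\begin{equation}\label{eq:three}
\bGam\approx t(\bGam_1+\bGam_\times+\bGam_=),
\end{equation}
where
\begin{gather*}
\bGam_1=\E[\bM\bW'\bM\otimes\bM\bW'\bM],\qquad \bGam_\times=\E[\bM\bW'\Gc\otimes\bM\bW'\Gtc]=\cK\bGam,\\
\bGam_==\E[\bM\bW'\Gc\otimes\Gtc\bW'\bM]=(\cD\bGam^\sharp)^\sharp .
\end{gather*}

The key point is that the last two terms decouple. The spectral norm of $\E\bX\otimes\bY$ is the supremum of $|\E\Tr\bU_1\bX\bU_2\bY^T|$ over $\|\bU_1\|_F=\|\bU_2\|_F=1$. For $\bGam_=$ and $\bGam_\times^\sharp$, these traces are
\[
\E\Tr(\bU_1\bM\bW')(\Gc\bU_2)(\bW'\bM)^T(\Gtc)^T\quad\text{and}\quad \E\Tr(\bU_1\bM\bW')(\Gc\bU_2)(\bM\bW')\Gtc .
\]
Both are $O(v^2)$ by~\eqref{eq:cross} and~\eqref{eq:bessel}. Since $\|\cK\|_F+\|\cD\|_F\lesssim v\sqrt n$, it follows that $\cK\bGam_=\approx0$ and $\cD\bGam_\times^\sharp\approx0$. Multiply~\eqref{eq:three} by $\cK$, and its partial transpose by $\cD$, to get
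\[
(\bI-t\cK)\bGam_\times\approx t\cK\bGam_1,\qquad(\bI-t\cD)\bGam_=^\sharp\approx t\cD\bGam_1^\sharp .
\]
Both equations can be inverted by Lemma~\ref{lem:stab}. With $\bP_k^{\mathrm r}=\bM\bW_k\cdots\bM\bW_1$, the result is
\begin{equation}\label{eq:ladders}
\bGam_\times\approx\sum_{k\ge2}t^{k-1}\E[\bP_k\bM\otimes\bP_k\bM],\qquad
\bGam_=\approx\sum_{k\ge2}t^{k-1}\E[\bP_k\bM\otimes\bP_k^{\mathrm r}\bM].
\end{equation}

\subsection{The mean}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:gauss}]
Take $t=1$. Integration by parts shows that the matrix in~\eqref{eq:E} is exactly $\bE=\E\cS[\Gc]\Gc$. Differentiating~\eqref{eq:mde} gives $\dot\bM:=\mathrm d\bM/\mathrm dw=\Pi[\bI]=\bM\bU\bM$, where $\bU=\bI+\cS[\dot\bM]=O(1)$. It follows that $\Tr\bU(\mathrm{id}-\cD)[\bY]=\Tr\bY$ for every $\bY$. Define a linear functional on tensors by
\[
\ell(\bX\otimes\bY)=\E\Tr\bU\bM\bW'\bX\bW'\bY .
\]
Its norm is $O(v\sqrt n)$. From~\eqref{eq:lin} we get $\Tr\bDel=\ell(\bGam)+O(nv^4)$, and every relation $\approx$ changes $\ell$ by $O(nv^4)$.

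The term $\bGam_=$ does not contribute. By cyclicity and~\eqref{eq:bessel},
\[
|\ell(\bGam_=)|=\big|\E\Tr\cS[\dot\bM\bW'\bM]\,\mathcal G[\bW']\big|\lesssim v\|\cS\|_F\cdot v\|\mathcal G\|_F\lesssim nv^4 .
\]
The $2k$ factors $\bM$ in $\E\Tr(\bP_k^2)$ play symmetric roles, so for $k\ge2$,
\[
\ell\big(\E[\bP_{k-1}\bM\otimes\bP_{k-1}\bM]\big)=\E\Tr\dot\bM\bW'\bP_{k-1}\bM\bW'\bP_{k-1}=\frac1{2k}\frac{\mathrm d}{\mathrm dw}\E\Tr(\bP_k^2).
\]
Hence~\eqref{eq:three} and~\eqref{eq:ladders} give $\Tr\bDel=-\mathrm d\beta_\times/\mathrm dw+O(nv^4)$. By~\eqref{eq:df} and~\eqref{eq:dV},
\[
\frac{\mathrm d}{\mathrm dw}(\E f-V-\beta_\times)=O(nv^4).
\]
For $\eta\ge1$, we apply this bound to $(\bB,\bW,w)/\eta$, which improves it to $O(nv^4\eta^{-5})$. For a fixed channel, $\E f$, $V$ and $\beta_\times$ all tend to zero as $\Im w\to\infty$. Integrating along the vertical ray from $w$ proves the lemma.
\end{IEEEproof}

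\section{Proof of Proposition~\ref{pr:joint}}\label{ap:joint}
\begin{IEEEproof}
Take one summand for each entry of $\bX$. As in Remark~\ref{rem:ass}, the assumptions hold with $\tau=O(1)$ and $v^2=O(1/n)$. We show that $V+\beta=V_0+\beta_0+O(n^{-1/2})$, locally uniformly in $w$. Both claims then follow from Theorem~\ref{th:bias} and Cauchy's estimate.

\textit{1) The change of DE.} The map $\cS_1=\cS-\cS_0$ is
\[
\cS_1[\bU]=\bL_\oplus\big(\bm\theta\odot(\bL_\oplus^H\bU\bL_\oplus)^T\big)\bL_\oplus^H,
\]
so $\|\cS_1[\bU]\|_F\lesssim\|\bU\|_F/n$. For $u\in[0,1]$, the map $\cS_0+u\cS_1$ is the second-moment map of a mixture of the two channels, and Lemma~\ref{lem:stab} applies to it. Differentiating the corresponding $\bM_u$ and $V_u$ gives
\[
\frac{\mathrm d\bM_u}{\mathrm du}=\Pi_u\big[\cS_1[\bM_u]\big]=O_F(n^{-1/2}),\qquad \frac{\mathrm dV_u}{\mathrm du}=-\frac12\Tr\bM_u\cS_1[\bM_u].
\]
Therefore $\bM-\bM_0=O_F(n^{-1/2})$ and $V-V_0=-\frac12\Tr\bm\theta(\bC\odot\bC)+O(n^{-1})$.

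\textit{2) The crossed terms.} Put $\bY=\mathsf h(\bX)$, $[s_{ab}]=\mathsf h([s_{ij}])$ and $\bC_*=\bL_\oplus^H\bM\bL_\oplus$. Then $\E\bY\otimes\bY=\bK_s+\bK_\theta$, where
\[
\bK_s=\sum_{a,b}s_{ab}\,\mathbf e_a\mathbf e_b^T\otimes\mathbf e_b\mathbf e_a^T,\qquad
\bK_\theta=\sum_{a,b}\theta_{ab}\,\mathbf e_a\mathbf e_b^T\otimes\mathbf e_a\mathbf e_b^T .
\]
Both matrices are $O_F(1)$ and commute with $\bF$, and $\|\bK_s\|=O(1/n)$. Let $\cK_*=(\bC_*\otimes\bC_*)(\bK_s+\bK_\theta)$ and $\cK_0=(\bC\otimes\bC)\bK_\theta$. Then
\[
\E\Tr(\bP_k^2)=\Tr\bF\cK_*^k,\qquad \Tr\bF\cK_0^k=\Tr\big[(\bm\theta(\bC\odot\bC))^k\big],\qquad \|\cK_*-\cK_0\|=O(n^{-1/2}).
\]
The matrix $\cK_*^k$ is the expected tensor square of $\bL_\oplus^H\bP_{k-1}\bM\bL_\oplus\bY$, so $\|\cK_*^k\|\lesssim\rho^k$ by~\eqref{eq:cs} and~\eqref{eq:words}. Expanding $\cK_0^k$ around $\cK_*$ gives $\|\cK_0^k\|\lesssim\rho_1^k$ for large $n$, with $\rho_1=(1+\rho)/2$.

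For $k\ge3$, write $\cK_*^k-\cK_0^k$ as a telescoping sum. In each term, measure two factors other than $\cK_*-\cK_0$ in the Frobenius norm. This gives $\Tr\bF(\cK_*^k-\cK_0^k)=O(k\rho_1^kn^{-1/2})$.

For $k=2$, replacing $\bC_*$ by $\bC$ costs $O(n^{-1/2})$. With $y_a=(\bC\bY\bC)_{aa}$,
\[
\Tr\bF(\bC\otimes\bC)\bK_s(\bC\otimes\bC)(\bK_s+\bK_\theta)=\sum_{a,b}s_{ab}\,\E y_ay_b=O(n^{-1/2}).
\]
Indeed, $[s_{ab}]=O_F(1)$, while $\nu(\mathbf y)\lesssim v$ gives $\|\E\mathbf y\mathbf y^T\|_F\lesssim v^2\sqrt n$. Applying the same bound to the channel with random phases controls the term with two factors $\bK_s$. Hence all terms that contain $\bK_s$ are $O(n^{-1/2})$. Part 1) supplies the term $k=1$, so $V-V_0+\beta_\times$ equals the first term of~\eqref{eq:beta0} up to $O(n^{-1/2})$.

\textit{3) The higher moments.} For the summand $(i,j)$, $p_k(\bM_0,\bZ_{ij})$ is the trace of the $k$th power of
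\[
\begin{bmatrix}c_{ij'}\bar x&c_{ii}x\\ c_{j'j'}\bar x&c_{j'i}x\end{bmatrix},\qquad x=x_{ij}.
\]
With $e_{ij}=|c_{ij'}|+|c_{j'i}|$, this gives
\[
p_3=3c_{ii}c_{j'j'}|x|^2(c_{j'i}x+c_{ij'}\bar x)+O(|x|^3e_{ij}^2),\qquad p_4=2c_{ii}^2c_{j'j'}^2|x|^4+O(|x|^4e_{ij}^2).
\]
The same formulas hold for $\bM$ and $\bC_*$. Every row sum and column sum of $[e_{ij}^2]$ is $O(1)$, and $\bC_*-\bC=O_F(n^{-1/2})$. Hence $\beta_3$ and $\beta_4$ equal the last two terms of~\eqref{eq:beta0} up to $O(n^{-1/2})$.

The same $2\times2$ computation shows that $\bJ=\bL_\oplus\bJ_*\bL_\oplus^H$, where the off-diagonal entries of $\bJ_*$ are $O(n^{-3/2})$. Each diagonal entry is $O(n^{-3/2})$ times a row or column sum of $[e_{ij}]$, formed from $\bC_*$, and is therefore $O(n^{-1})$. Thus $\bJ=O_F(n^{-1/2})$ and $\beta_{33}=O(n^{-1})$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:clt}}\label{ap:clt}
\begin{IEEEproof}
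At $w=\jmath\sigma$, uniqueness in~\eqref{eq:mde} gives $\bM^H=-\bSig\bM\bSig$. So $\bT$ is Hermitian, and $V$ is real by~\eqref{eq:dV}. If $\bY_1,\ldots,\bY_k$ lie in the range of $\mathsf h$, then complex conjugation of $\Tr\bM\bY_1\cdots\bM\bY_k$ reverses the order of the $\bY_i$. The expressions for $\beta$ and $\Theta$, with $\Pi$ expanded as a Neumann series, are invariant under this reversal. They are therefore real. The boundedness of $\Theta$ follows as in~\eqref{eq:series}, using also~\eqref{eq:b} and $\sum_\alpha\E|\Tr\bM\bZ_\alpha|^2\lesssim nv^2$.

\textit{1) Gaussian summands.} We use the notation of Appendix~\ref{ap:gauss}. The bilinear form $\xi(\bX,\bY)=\E[\Tr(\bX\bW')\Tr(\bY\bW')]$ satisfies $|\xi(\bX,\bY)|\le v^2\|\bX\|_F\|\bY\|_F$. The Poincar\'e inequality in $(\bW,\bW'')$ then gives $\Var\,\xi(\bG,\Gt)\lesssim nv^6$. By~\eqref{eq:three} and~\eqref{eq:ladders},
\[
\E\xi(\bG,\Gt)=\xi(\Gb,\Gb)+\Tr(\E\bW\otimes\bW)\bGam=\sum_{k\ge1}t^{k-1}\Tr\cD^k+\sum_{k\ge3}t^{k-1}\Tr\cK^k+O(nv^4).
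\]
Here we used $\Tr\cD^k=\E[\Tr\bP_k\Tr\bP_k^{\mathrm r}]$ and $\Tr\cK^k=\E(\Tr\bP_k)^2$. Let $\chi(s)=\E e^{\jmath sf^\circ}$. Identity~\eqref{eq:cov} yields
\[
\chi'(s)=-s\int_0^1\E\big[e^{\jmath sf^\circ}\xi(\bG,\Gt)\big]\mathrm dt=-s\Theta_G\chi(s)+o(1),
\]
locally uniformly in $s$. Together with Lemma~\ref{lem:gauss}, this proves the theorem for Gaussian summands.

\textit{2) Preliminary bounds.} We return to the notation of Step 4 in the proof of Theorem~\ref{th:bias}, with $F=e^{\jmath sf}$ in~\eqref{eq:swap}. Gaussian summands contribute nothing there, so the sums below run over the indices in~\eqref{eq:lind}. All estimates are uniform in $t$. Abbreviate $p_k=p_k(\bG_\alpha,\bZ')$. We claim that, for both choices of $\bZ'$,
\begin{equation}\label{eq:small}
\sum_\alpha\E|p_1|^2\lesssim1,\qquad \sum_\alpha\E\big[|p_1|^4+b^4\min(1,b)\big]\to0,\qquad \sum_\alpha\E|p_2-p_2(\bM,\bZ')|^2\to0 .
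\end{equation}
The first bound follows from \textbf{A.2} and $|p_1-\Tr\bG\bZ'|\lesssim b_tb$.

For the second, first take $\bZ'=\bZ'_\alpha$. We have $|p_1|+b\lesssim\|\bZ'\|_1$, so it suffices to split according to whether $\|\bZ'\|_1\le\delta$ and to use~\eqref{eq:lind}. For the Gaussian copy, $\E|p_1|^4$ is at most three times its value for $\bZ'_\alpha$, and $\sum_\alpha\E b^5\lesssim nv^3$.

For the third, we may replace $\bG_\alpha$ by $\bG$ at a cost of $O(nv^4)$. Then
\[
|p_2(\bG,\bZ')-p_2(\bM,\bZ')|=|\Tr(\bG+\bM)\bZ'(\bG-\bM)\bZ'|\lesssim\|\bZ'\|_1^{1/2}\,\big\||\bZ'|^{1/2}(\bG-\bM)\bZ'\big\|_F .
\]
By Lemma~\ref{lem:res} and~\eqref{eq:bessel}, the mean square of the left side given $\bZ'$ is $O(\min(v^2\|\bZ'\|_1^2b^2,b^4))$. For $\bZ'=\bZ'_\alpha$, the sum is thus $O(\delta^2)+o(1)$ for every $\delta>0$.

The Gaussian copy may have a large trace norm, so we compare it with $\bZ'_\alpha$. Condition on $\bG$, and let $q$ be the symmetric bilinear form with $q(\bZ,\bZ)=p_2(\bG,\bZ)-p_2(\bM,\bZ)$. If $\bZ''_\alpha$ is a further independent copy of $\bZ_\alpha$, Wick's formula gives
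\[
\E|q(\widehat\bZ'_\alpha,\widehat\bZ'_\alpha)|^2=|\E q(\bZ'_\alpha,\bZ'_\alpha)|^2+2\,\E|q(\bZ'_\alpha,\bZ''_\alpha)|^2 .
\]
The first term was just controlled. For the second, the same argument bounds the mean square given the two copies by $O(\min(v^2\|\bZ'_\alpha\|_1^2,\|\bZ'_\alpha\|_F^2)\|\bZ''_\alpha\|_F^2)$. The event $\|\bZ'_\alpha\|_1\le\delta$ contributes $O(\delta^2)$ to the sum. Its complement contributes at most $O(v^4\delta^{-2})$ times the sum in~\eqref{eq:lind}. This proves~\eqref{eq:small}.

\textit{3) Expansion.} Let $h=|p_1|+b$. By~\eqref{eq:taylor}, the ratio $F(\bW_{-\alpha}+\bZ')/F(\bW_{-\alpha})$ equals its Taylor polynomial of degree four in $\bZ'$, up to $O(h^4\min(1,h))$. For $h>1$, this holds because the ratio has modulus one. The terms of degree at most two cancel in~\eqref{eq:swap}. What remains is
\[
q_3+q_4+O\big(|p_1|^3+|p_1|^4+|p_1|b^3+b^4\min(1,b)\big),
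\]
where
\[
q_3=\frac{\jmath s}3p_3+\frac{s^2}2p_1p_2,\qquad q_4=-\frac{\jmath s}4p_4-\frac{s^2}8p_2^2 .
\]
By~\eqref{eq:small} and H\"older's inequality, the errors sum to $o(1)$.

Let $h_t=|\Tr\bG_\alpha\bZ^t_\alpha|+b_t$ and $a_\alpha^2=\E[|p_1|^2+b^2\mid\bW_{-\alpha}]$. Then $\E[h_t^2\mid\bW_{-\alpha}]\le2a_\alpha^2$, $\sum_\alpha\E a_\alpha^4\lesssim1$ and $\max_\alpha\E a_\alpha^2\to0$. The difference $F(\bW^t)-F(\bW_{-\alpha})$ is $O(h_t)$, and it equals a term linear in $\bZ^t_\alpha$ plus $O(h_t^2)$. In the terms with $q_4$, we may therefore replace $F(\bW_{-\alpha})$ by $F(\bW^t)$. By~\eqref{eq:p4} and~\eqref{eq:small}, we may then replace $\bG_\alpha$ by $\bM$.

The term $q_3$ has conditional mean zero for the Gaussian copy, so let $\bZ'=\bZ'_\alpha$. Replacing $\bG_\alpha$ by $\bG$ changes $q_3$ by $O(hb^2b_t)$, and this change equals a term linear in $\bZ_\alpha^t$ plus $O(hb^2b_t^2)$. The linear terms have mean zero. Thus replacing $\bW_{-\alpha}$ by $\bW^t$ in $Fq_3$ costs a total of order
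\[
\sum_\alpha\E\,hb^2h_t^2\lesssim\sum_\alpha(\E b_\alpha^4)^{1/2}\,\E a_\alpha^3\lesssim\Big(\sum_\alpha(\E b_\alpha^4)^2\Big)^{1/4}\lesssim v .
\]
After this replacement, the terms with $p_3$ sum to $\frac{\jmath s}3\varphi(\bG)$. By~\eqref{eq:phi}, this is $\jmath s(\beta_3+2t\beta_{33})+o(1)$ in $L^1$. In the terms with $p_1p_2$, \eqref{eq:small} allows us to replace $p_2(\bG,\bZ')$ by $p_2(\bM,\bZ')$. They then sum to $\frac{s^2}2\Tr\bG\bU$, where $\bU=\sum_\alpha\E[p_2(\bM,\bZ_\alpha)\bZ_\alpha]$. By~\eqref{eq:bessel}, $\|\bU\|_F\lesssim\sqrt n\,v^2$, so Lemma~\ref{lem:res} gives $\E|\Tr(\bG-\bM)\bU|\lesssim nv^3\to0$.

Collecting these terms, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\E F(\bW^t)=\Big[\jmath s(\beta_3+2t\beta_{33}+\beta_4)-\frac{s^2}2\Theta_{\mathcal B}\Big]\E F(\bW^t)+o(1).
\]
Although $\beta_3$ may diverge, it is real. The modulus of the integrating factor is therefore bounded above and away from zero. Solving this equation with the initial value from part 1) proves the theorem.
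\end{IEEEproof}

\end{document}
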